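\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\EExt}{\mathcal{E}xt}
\newcommand{\EEnd}{\mathcal{E}nd}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
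\newcommand{\kg}{\mathcal G}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\pt}[1]{\par\smallskip\noindent{\upshape\bfseries #1 --}\ }

\begin{document}

\title[Koda\"ira-Spencer elements and multiplicities]
{Koda\"ira-Spencer elements and multiplicities of moduli spaces of sheaves on multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet computed the Koda\"ira-Spencer element of two deformations of a sheaf of rigid type, when a ribbon splits to first order into two smooth curves. We consider primitive multiple curves of any multiplicity $n$, splitting into $n$ curves with any orders of contact.

-- We compute the trace of the Koda\"ira-Spencer elements of all orders, for all torsion free sheaves. For quasi locally free sheaves and adapted ranks we compute their whole local part.

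-- We prove Dr\'ezet's conjecture on the branches of the relative moduli space, and extend it to all multiplicities and all quasi locally free sheaves.

-- At a sheaf of rigid type we find the complete local ring of the relative moduli space, and give a criterion for the branches to account for the whole non-reduced structure. If the generalised rank is $\pm1$ modulo $n$ and the normal bundle has degree at least $4g-2$, the multiplicity of the moduli space is given by a formula of Verlinde type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a \emph{primitive multiple curve} of multiplicity $n\geq2$ over $\C$. This is a projective curve such that $C=Y_{red}$ is smooth and connected, and which is locally isomorphic to the divisor $nC$ on a smooth surface. Moduli spaces of sheaves on $Y$ are often non-reduced along entire components. One way to understand this is to deform $Y$ to reducible curves, and to see such a component as a place where several components of the nearby moduli spaces collide. We describe this collision, and measure how much of the non-reduced structure it explains.

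\emph{Notation:} $g$ is the genus of $C$, $\ki$ its ideal sheaf in $Y$, $L=\ki/\ki^2$ and $N=L^*$. The subcurve defined by $\ki^k$ is $C_k$, and $\ko_k$ is its structure sheaf. For a coherent sheaf $E$ on $Y$,
\[\phi:\Ext^1_{\ko_Y}(E,E)\longrightarrow H^0(\EExt^1_{\ko_Y}(E,E))\]
is the canonical surjection. Its kernel is $H^1(\EEnd(E))$. The sheaf $E$ is \emph{quasi locally free} if it is locally isomorphic to $\bigoplus_h\ko_{k_h}$, with $n\geq k_1\geq k_2\geq\cdots$. It is \emph{of rigid type} if it is locally isomorphic to $m\ko_n\oplus\ko_k$, with $m\geq0$ and $0<k<n$ (we leave aside vector bundles, for which $\phi=0$).

\subsection{Non-reduced moduli spaces and reducible deformations}

A \emph{maximal reducible deformation} of $Y$ is a flat projective morphism $\pi:\kc\to S$ to a smooth curve, with $\kc_P=Y$ for some $P\in S$, such that $\kc$ is reduced with $n$ irreducible components $\kc_1,\dots,\kc_n$, each smooth over $S$ with fibre $C$ over $P$ (cf. \cite{DF,DS}; we will not need the other fibres of $\pi$ to be nodal). Let $t$ be a local parameter at $P$, and $Y_q\subset\kc$ the subscheme $t^q=0$. The \emph{rank vector} $r=(r_1,\dots,r_n)$ of a sheaf on $\kc$ is the list of its generic ranks on the $\kc_i$.

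\subsubsection{The case of ribbons}
Let $n=2$. The divisor $\kc_1\cap\kc_2$ of $\kc_1$ contains $C$ with some multiplicity $p\geq1$. The residual divisor cuts on $C$ a member of $|L^*|$, which defines a line $\Delta\subset H^0(L^*)$. Two flat deformations on $\kc$ of a sheaf $E$ have a Koda\"ira-Spencer element $\omega\in\Ext^1_{\ko_Y}(E,E)$.

The main theorem of Dr\'ezet's paper \cite{DN} assumes that $p=1$ and that $E$ is of rigid type, so that $\EExt^1(E,E)\simeq L^*$. It states that $\phi(\omega)$ generates $\Delta$ if the two rank vectors differ, and vanishes otherwise. Dr\'ezet also conjectures that the two corresponding branches of the relative moduli space are smooth over $S$ and transverse, and that $\Delta$ can be read on their tangent spaces.

\subsubsection{Koda\"ira-Spencer elements}\label{introKS}
Now let $n$ be arbitrary. Along a small affine open subset $U$ of $C$, the completion of $\kc$ has an equation $\prod_i(z-a_i)=0$, with $a_i\in t\ko_C(U)[[t]]$. For $v\in\mathbb Z^n$ with $\sum v_i=0$, put
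\[p(v)=\min_{j\geq1}\ \ord_t\Big(\sum_iv_ia_i^j\Big),\qquad
\delta_q(v)=\sum_{j=1}^{n-1}\frac1{jz^j}\Big(t^{-q}\sum_iv_ia_i^j\Big)_{|t=0}
\quad(1\leq q\leq p(v)).\]
We will see that $p(v)$ does not depend on the choices and is finite for $v\neq0$, and that $\delta_q(v)$ is a global section of the sheaf $\kp$ of polar parts of order $\leq n-1$ along $C$. It is non-zero exactly when $q=p(v)$. For every torsion free sheaf $E$ we define in \ref{trace} a morphism $\Tr:\EExt^1(E,E)\to\kp$.

If $E$ is locally isomorphic to $\bigoplus\ko_{k_h}$, we say that $r$ is \emph{adapted} to $E$ if, for every $h\geq1$, the set $\{i\,;\,r_i\geq h\}$ has $k_h$ elements. Equivalently, $r$ is a permutation of the ranks of the sheaves $\ki^jE/\ki^{j+1}E$, $0\leq j<n$. For two adapted vectors $r,r'$, let $v_h$ be the indicator vector of $\{i\,;\,r_i\geq h\}$ minus that of $\{i\,;\,r'_i\geq h\}$, and let $p(r,r')=\min_hp(v_h)$.

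\begin{theorem}\label{T1}
Let $\ke,\ke'$ be coherent sheaves on $\kc$, flat on $S$, with rank vectors $r,r'$. Suppose that they are identified on $Y_q$ for some $q\geq1$, and that their common restriction $E$ to $Y$ is torsion free. Let $\omega\in\Ext^1_{\ko_Y}(E,E)$ be their Koda\"ira-Spencer element of order $q$ (cf. \ref{KS}).
\pt1 We have $q\leq p(r-r')$ and $\Tr(\phi(\omega))=\delta_q(r-r')$.
\pt2 Suppose that $E$ is quasi locally free and that $r,r'$ are adapted to $E$. Then $q\leq p(r,r')$. In every local decomposition $E\simeq\bigoplus\ko_{k_h}$ the section $\phi(\omega)$ is diagonal, and its $h$-th entry is the unique section of $\EExt^1(\ko_{k_h},\ko_{k_h})$ of trace $\delta_q(v_h)$. In particular $\phi(\omega)\neq0$ if and only if $q=p(r,r')$.
\pt3 If $E$ is of rigid type, then $\Tr$ is injective and $r,r'$ are always adapted to $E$.
\pt4 Every quasi locally free sheaf $E$ and every pair $r\neq r'$ of vectors adapted to $E$ occur with $q=p(r,r')$, after replacing $S$ with an \'etale neighbourhood of $P$.
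\end{theorem}

For $n=2$ we have $p((1,-1))=p$, and $\delta_p(1,-1)$ generates $\Delta$. So the theorem of \cite{DN} is the case $n=2$, $p=q=1$, $E$ of rigid type. The adaptedness hypothesis in {\bf 2} cannot be omitted (remark \ref{sharp}).

\subsubsection{The case of moduli spaces of stable sheaves}
Fix a relatively ample line bundle $\ko(1)$, and shrink $S$ so that $\kc_s$ is reduced for $s\neq P$. Let $E$ be a stable sheaf on $Y$ and $\M\to S$ the relative moduli space of stable sheaves containing $E$. Let $\U_r\subset\M$ be the reduced closure of the set of sheaves on the curves $\kc_s$, $s\neq P$, having rank $r_i$ on $\kc_{i,s}$ for every $i$. Put $e=h^1(\EEnd(E))$.

\begin{theorem}\label{T2}
Let $E$ be stable and quasi locally free, and let $r\neq r'$ be adapted to $E$. Then, in a neighbourhood of $E$:
\pt1 $\U_r$ contains $E$ and is smooth over $S$. Its fibre over $P$ is the reduced locus of sheaves locally isomorphic to $E$, and has tangent space $H^1(\EEnd(E))$.
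\pt2 Let $p=p(r,r')$. The scheme $\U_r\cap\U_{r'}$ is the divisor $t^p=0$ of each branch, and
\[\widehat\ko_{\U_r\cup\U_{r'},E}\simeq\C[[t,y,x_1,\dots,x_e]]/(y(y-t^p)).\]
So the branches cross transversally if and only if $p=1$.
\pt3 The image by $\phi$ of $T_E\big((\U_r\cup\U_{r'})_P\big)$ is the line generated by the section of theorem \ref{T1}, {\bf 2} for $q=p$.
\end{theorem}

For $n=2$, $p=1$ and $E$ of rigid type, this proves the conjecture of \cite[1.1.5]{DN}, with one necessary correction. Its last assertion must be read with the special fibre of the \emph{union} of the two branches. For a single branch, as printed there, the image is zero by the first assertion of the conjecture.

\subsubsection{The case of sheaves of rigid type}
The connected component $H_k$ of $[C_k]$ in $\Hilb(Y)$ is a one-point scheme. Let $\mu_k(Y)$ be its length.

\begin{theorem}\label{T3}
Let $E$ be stable and locally isomorphic to $m\ko_n\oplus\ko_k$, $0<k<n$.
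\pt1 For every flat projective deformation $\kc\to S$ of $Y$, over any base,
\[\widehat\ko_{\M,E}\simeq\widehat\ko_{\Hilb(\kc/S),[C_k]}[[x_1,\dots,x_e]].\]
In particular the component of $\M_P$ containing $E$ has multiplicity $\mu_k(Y)$.
\pt2 For a maximal reducible deformation, $\M_{red}$ is, near $E$, the union of the $\binom nk$ branches $\U_r$ with $r$ adapted to $E$. We have $\mu_k(Y)\geq\binom nk$. Equality holds if and only if $\M$ is flat over $S$ at $E$, and if and only if $\M$ is reduced at $E$.
\pt3 In the situation of {\bf 2}, let $\kappa=\min(k,n-k)$. If $h^0(N^\kappa)=1$, then equality holds and $\ko(H_k)\simeq H^*(\Gr(k,n),\C)$. Conversely, if $h^1(N)=0$ or if $Y$ is the trivial multiple curve, equality implies $h^0(N^\kappa)=1$.
\end{theorem}

In general the multiplicity is much larger than the number of branches.

\begin{theorem}\label{T4}
Suppose that $d=\deg(N)\geq\max(0,4g-2)$. Then
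\[\mu_1(Y)=\mu_{n-1}(Y)=\sum_{\nu=1}^n
\left(\frac{2n+1}{4\sin^2\frac{\nu\pi}{2n+1}}\right)^{g-1}
\left((-1)^{n+\nu}\,2\cos\frac{\nu\pi}{2n+1}\right)^{2g-2-d}.\]
\end{theorem}

Here $Y$ is arbitrary, and no deformation of $Y$ is needed. For $n\leq3$ this covers all sheaves of rigid type. For ribbons one finds the Fibonacci number $F_{d+3}$ if $g=0$, the Lucas number $L_d$ if $g=1$, and $5F_{d-3}$ if $g=2$, although there are only two branches. The bound $4g-2$ cannot be replaced with $4g-3$. For $2\leq k\leq n-2$ we do not obtain a closed formula for $\mu_k(Y)$ in large degree, only a lower bound (remark \ref{last}).

\subsection{Related work}

The reduced moduli spaces of sheaves of rigid type are studied in \cite{DQ}, and the deformations of sheaves on a ribbon to sheaves on reducible curves in \cite{DR}. Our regular sheaves extend those of \cite{DR}, and lemma \ref{crit} is a relative version of the description of good families in \cite[3.2]{DN}. For ribbons, the components and tangent spaces of the moduli spaces are described by Chen and Kass \cite{CK} in generalised rank $2$, and those of the moduli stacks by Savarese and Viviani \cite{SV} in any rank. Double schemes of higher dimension are treated in \cite{DD}.

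Theorem \ref{T4} relies on a formula of Thaddeus \cite{Th}, and the final summation imitates Zagier's residue computations in that paper. We also use a filtration of Feigin and Stoyanovsky \cite{FS}. In genus $0$, Verlinde numbers of the $(2,2n+1)$ minimal models appear in a related setting in the work of Feigin and Frenkel \cite{FF}.

\subsection{Outline of the paper}

Section 2 sets up local coordinates, Koda\"ira-Spencer elements of higher order, and their trace. In section 3 we lift quasi locally free sheaves, and relate sheaves of rigid type to the Hilbert scheme. Section 4 deals with reducible deformations and regular sheaves. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in section 5, and theorem \ref{T4} in section 6.

\section{Preliminaries}

\subsection{Primitive multiple curves and their deformations}\label{charts}

A sheaf $E$ on $Y$ is \emph{torsion free} if it has no non-zero subsheaf with finite support. Its \emph{generalised rank} $R(E)$ is the length of its generic stalk. It is quasi locally free if and only if the sheaves $\ki^jE/\ki^{j+1}E$ are locally free on $C$ (cf. \cite[2.1]{DN}), that is, if and only if all the $E_{|C_j}$ are torsion free. The \emph{trivial} multiple curve is $n$ times the zero section in the total space of $N$.

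The letter $A$ denotes a local Artinian $\C$-algebra with residue field $\C$ and maximal ideal $\mathfrak m_A$. We will often use the following standard fact, valid for a morphism $u:M\to M'$ of $A$-modules with $M'$ flat:
\begin{itemize}
\item[(F)] if $u\ot_A\C$ is injective, then $u$ is injective with flat cokernel; if $u\ot_A\C$ is bijective, so is $u$.
\end{itemize}

A \emph{chart} is a non-empty affine open subset $U\subset C$ with an isomorphism $\ko_Y(U)\simeq\ko_C(U)[z]/(z^n)$ inducing the identity on $\ko_C(U)$. Since $C$ is smooth, such an isomorphism exists as soon as $L_{|U}$ is trivial. So every finite subset of $C$ lies in a chart.

Let $Y_A$ be a flat deformation of $Y$ over $A$, and $B=\ko_C(U)\ot A$. Lift $z$ and, using smoothness, the subalgebra $\ko_C(U)$. By (F),
\[\ko_{Y_A}(U)=B[z]/(F),\qquad F\ \text{monic},\quad F\equiv z^n\bmod\mathfrak m_A .\]
A \emph{subcurve} of $Y_A$ is a closed subscheme, flat on $A$, whose special fibre is some $C_k$. Again by (F), it is defined on $U$ by a unique monic divisor $f$ of $F$, with $f\equiv z^k$. If $\ke$ is a flat deformation on $Y_A$ of a torsion free sheaf $E$, then for $U$ small enough $\ke(U)$ is a free $B$-module of rank $R(E)$, on which $z$ acts by a matrix $Z$ with $F(Z)=0$.

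\subsection{Koda\"ira-Spencer elements of higher order}\label{KS}

Let $\ke,\ke'$ be as in theorem \ref{T1}. The sequence
\[0\longrightarrow E\xrightarrow{\ t^q\ }\ke_{|Y_{q+1}}\longrightarrow\ke_{|Y_q}\longrightarrow0\]
and its analogue for $\ke'$ define $\sigma,\sigma'\in\Ext^1_{\ko_{Y_{q+1}}}(\ke_{|Y_q},E)$. The middle term of their Baer difference is annihilated by $t^q$. Hence, using the flatness of $\ke$,
\[\omega=\sigma-\sigma'\in\Ext^1_{\ko_{Y_q}}(\ke_{|Y_q},E)=\Ext^1_{\ko_Y}(E,E).\]
This is the usual difference class of two liftings of a flat sheaf. For $q=1$ it is the element defined in \cite[2.3]{DN}.

In a chart, choose bases of $\ke_{|Y_{q+1}}$ and $\ke'_{|Y_{q+1}}$ which agree on $Y_q$. Then $z$ acts by matrices with $Z-Z'=t^qW$. Let $Z_0$ be their common reduction modulo $t$. The bases split the Baer difference as a $B$-module, and show that $\phi(\omega)_{|U}$ is the class of the deformation of $E_{|U}$ over $\C[\epsilon]/(\epsilon^2)$ on which $z$ acts by $Z_0+\epsilon W$.

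\subsection{The trace morphism}\label{trace}

The sheaf $\ki$ is a line bundle on $C_{n-1}$. Let $\kp$ be its $(1-n)$-th tensor power. In a chart, with $\Lambda=\ko_C(U)[[z]]$, we have $\kp(U)=z^{1-n}\Lambda/\Lambda$. The order of the pole gives a filtration of $\kp$ with quotients $N,N^2,\dots,N^{n-1}$.

Let $E$ be torsion free. A local section of $\EExt^1_{\ko_Y}(E,E)$ is represented by a matrix $W$ with $(Z_0+\epsilon W)^n=0$, defined up to commutators with $Z_0$. This equation implies $\tr(Z_0^{n-1}W)=0$. Put
\[\Tr(W)=\tr\big((z-Z_0)^{-1}W\big)=\sum_{j=1}^{n-1}\tr(Z_0^{j-1}W)z^{-j}.\]

\begin{lemma}
This defines a morphism $\Tr:\EExt^1_{\ko_Y}(E,E)\to\kp$, independent of the charts.
\end{lemma}

\begin{proof}
As a $\Lambda[\epsilon]$-module, the deformation is the cokernel of $z-Z_0-\epsilon W$. So its Fitting ideal is generated by $z^{R(E)}(1-\epsilon\Tr(W))$. This ideal determines the class of $\Tr(W)$ in $\Lambda[z^{-1}]/\Lambda$. By smoothness, a change of chart lifts to a continuous endomorphism of $\Lambda$, which is an automorphism because it is one modulo $z^2$. This automorphism respects the Fitting ideal and the identification of $z^{1-n}\Lambda/\Lambda$ with $\kp(U)$.
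\end{proof}

\section{Deformations of quasi locally free sheaves}

In this section the deformations of $Y$ are arbitrary.

\subsection{Sheaves associated to a chain of subcurves}

Let $D_1\supset D_2\supset\cdots$ be a finite chain of subcurves of $Y_A$, and $\kg=\bigoplus_h\ko_{D_h}$. The annihilator of $\bigwedge^h\kg$ is the ideal of $D_h$. So the chain is determined by any sheaf locally isomorphic to $\kg$.

\begin{lemma}\label{lift}
Let $\bar A$ be a non-zero quotient of $A$.
\pt1 On an affine open subset, every automorphism of $\kg\ot_A\bar A$ lifts to an automorphism of $\kg$.
\pt2 Every sheaf on $Y_{\bar A}$ locally isomorphic to $\kg\ot_A\bar A$ lifts to a sheaf on $Y_A$ locally isomorphic to $\kg$.
\end{lemma}

\begin{proof}
If $f$ and $f'=fc$ are monic, then both $\Hom(B[z]/(f'),B[z]/(f))$ and $\Hom(B[z]/(f),B[z]/(f'))$ are isomorphic to $B[z]/(f)$, with generators $1$ and $c$ respectively. Hence $\EEnd(\kg)$ is flat on $A$ and commutes with base change. So endomorphisms lift on affine open subsets, and {\bf 1} follows from (F).

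For {\bf 2} we can assume that $A\to\bar A$ has a one-dimensional kernel. Let $E$ be the special fibre of the given sheaf. Take an affine cover on which the sheaf is isomorphic to $\kg\ot\bar A$, and lift the transition automorphisms by {\bf 1}. The defect of the cocycle relation is a \v Cech $2$-cocycle of $\EEnd(E)$. It is a coboundary because $\dim(Y)=1$, so the liftings can be corrected to a cocycle.
\end{proof}

\subsection{Sheaves of rigid type}

\begin{prop}\label{rigid}
Let $E$ be locally isomorphic to $m\ko_n\oplus\ko_k$, $0<k<n$.
\pt1 Every flat deformation $\ke$ of $E$ on $Y_A$ is locally isomorphic to $m\ko_{Y_A}\oplus\ko_D$, for a unique subcurve $D$. The same holds on open subsets of $Y$.
\pt2 If $\ke$ is given over a quotient $\bar A$ of $A$, every lifting of $D$ to a subcurve of $Y_A$ comes from a lifting of $\ke$.
\pt3 $\Tr$ is an isomorphism from $\EExt^1(E,E)$ onto the subsheaf $\kn\subset\kp$ of polar parts of order $\leq\kappa=\min(k,n-k)$. Moreover $\kn$ is the sheaf of first order deformations of $C_k$ in $Y$.
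\end{prop}

\begin{proof}
In a small chart, lift the inclusion $m\ko_n\to E$ to $m\ko_{Y_A}\to\ke$. By (F) this morphism is injective with flat cokernel. The cokernel is cyclic, so it is $B[z]/(f)$ for a monic divisor $f$ of $F$. Over $B[z]/(F)$ this module has a periodic free resolution with differentials $f$ and $F/f$, whose dual is exact in positive degrees. Hence $\Ext^1(B[z]/(f),B[z]/(F))=0$ and the extension splits. The local subcurves glue, since they are defined by the annihilator of $\bigwedge^{m+1}\ke$. This proves {\bf 1}, and {\bf 2} follows from lemma \ref{lift}.

By {\bf 1}, a local first order deformation of $E$ on $Y$ is given by a polynomial $f=z^k-\epsilon c$, with $\deg_z(c)<k$. Its trace is $c/z^k$, and it is locally trivial if $c=0$. Finally, $f$ divides $z^n$ if and only if $z^k$ divides $z^{n-k}c$, that is, if and only if $c/z^k$ has a pole of order $\leq n-k$. This proves {\bf 3}.
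\end{proof}

\section{Coherent sheaves on reducible deformations}

\subsection{Maximal reducible deformations}\label{local}

Let $\pi:\kc\to S$ be a maximal reducible deformation. Making the choices of \ref{charts} compatibly on all the $Y_q$, we write the ring of the completion of $\kc$ along $U$ as $\ko_C(U)[[t]][z]/(F)$. The component $\kc_i$ has an equation $z-a_i$, with $a_i\in t\ko_C(U)[[t]]$. The $a_i$ are $n$ distinct roots of $F$ in a domain, so $F=\prod(z-a_i)$. More generally, the reduced union of the $\kc_i$, $i\in I$, has the equation $\prod_{i\in I}(z-a_i)$. It is flat on $S$, with special fibre $C_{|I|}$.

Let $\ke$ be flat on $S$, with torsion free special fibre and rank vector $r$. Over the fraction field of $\ko_C(U)[[t]]$ the matrix $Z$ is diagonalisable, and the cokernel of $Z-a_i$ has dimension $r_i$. Hence
\begin{equation}\label{char}
\det(z-Z)=\prod_i(z-a_i)^{r_i}.
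\end{equation}

\begin{lemma}\label{delta}
Let $v\in\mathbb Z^n$ with $\sum v_i=0$, and $\Pi_v=\prod(z-a_i)^{v_i}\in\ko_C(U)[z^{-1}][[t]]$. Then $\Pi_v\equiv1\bmod t^q$ if and only if $q\leq p(v)$. In this case
\[\Pi_v\equiv1-t^q\delta_q(v)\mod t^{q+1},\]
and $\delta_q(v)\neq0$ if and only if $q=p(v)$. The number $p(v)$ is finite if $v\neq0$. Neither $p(v)$ nor the section $\delta_q(v)$ of $\kp$ depends on the choices.
\end{lemma}

\begin{proof}
Let $s_j=\sum_iv_ia_i^j$, so that $s_0=0$ and $\Pi_v=\exp(-\sum_{j\geq1}s_j/(jz^j))$. If $v\neq0$, some $s_j$ is non-zero by the Vandermonde determinant. For $j\geq n$, the relations $F(a_i)=0$ express $s_j$ in terms of $s_0,\dots,s_{j-1}$ with coefficients divisible by $t$. So $\ord_t(s_j)>p(v)$ for $j\geq n$. This gives all the assertions but the last.

As in \ref{trace}, two choices differ by an automorphism of $\Lambda[[t]]$ fixing $t$, under which the equations of each $\kc_i$ agree up to a unit. Now $q\leq p(v)$ means that the image of $\Pi_v$ in $\Lambda[z^{-1}][t]/(t^q)$ is a unit of $\Lambda[t]/(t^q)$. In this case $\delta_q(v)$ is the unique class $\delta\in\Lambda[z^{-1}]/\Lambda$ such that $\Pi_v(1+t^q\delta)$ gives a unit of $\Lambda[t]/(t^{q+1})$. Both conditions are independent of the choices.
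\end{proof}

If $n=2$, the divisor $\kc_1\cap\kc_2$ of $\kc_1$ has the equation $a_1-a_2$. So $p((1,-1))=p$ and $\delta_p(1,-1)$ generates $\Delta$, as stated in \ref{introKS}. For every $n$ and $v=(1,-1,0,\dots,0)$, the polar part $\delta_{p(v)}(v)$ has a simple pole. Hence $h^0(N)\geq1$.

\subsection{Regular sheaves}

Let $E$ be quasi locally free and $r$ adapted to $E$. Let $\kc_{r,h}$ be the union of the $\kc_i$ such that $r_i\geq h$, let $f_{r,h}$ be its monic equation in a chart, and put
\[\kg_r=\bigoplus_{h\geq1}\ko_{\kc_{r,h}}.\]
From now on $A$ is a local $\ko_{S,P}$-algebra and $Y_A=\kc\times_S\Spec(A)$. A deformation of $E$ on $Y_A$ is \emph{regular of type $r$} if it is locally isomorphic to $\kg_r\ot A$.

If $r'$ is also adapted to $E$, we have $f_{r,h}/f_{r',h}=\Pi_{v_h}$. So $p(r,r')$ is the smallest of the $t$-adic orders of the $f_{r,h}-f_{r',h}$. Since a sheaf determines its chain of subcurves, we get, for $r\neq r'$:
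\begin{equation}\label{both}
\begin{gathered}
\text{a regular deformation of type $r$ over $A$ is also of type $r'$}\\
\text{if and only if $t^{p(r,r')}=0$ in $A$.}
\end{gathered}
\end{equation}

For a sheaf on a fibre of $\pi$, let $R$ be the coefficient of degree $1$ of its Hilbert polynomial, divided by $\deg(\ko_C(1))$. On $Y$ this is the generalised rank. On a reduced fibre it is the sum of the ranks on the components.

\begin{lemma}\label{crit}
Number the components so that $r_1\geq\cdots\geq r_n$, and let $\kd_j=\kc_1\cup\cdots\cup\kc_j$.
\pt1 A flat deformation $\ke$ of $E$ on $Y_A$ is regular of type $r$ if and only if all the $\ke_{|\kd_j}$ are flat on $A$.
\pt2 Let $\Spec\C[[u]]\to S$ be a morphism centred at $P$, possibly constant, and $\ke$ a flat deformation of $E$ over $\C[[u]]$. Suppose that for every $j$ the generic fibre of $\ke_{|\kd_j}$ has $R=r_1+\cdots+r_j$. Then all the $\ke/u^i\ke$ are regular of type $r$.
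\end{lemma}

\begin{proof}
{\bf 1.} We have $\kc_{r,h}=\kd_{k_h}$ and $\ko_{\kd_k}\ot\ko_{\kd_j}=\ko_{\kd_{\min(k,j)}}$, so the condition is necessary. Conversely, suppose that it holds, and work in a chart where $E\simeq\bigoplus\ko_{k_h}$. Multiplication by $f_{r,h}$ on $\ke(U)$ has a flat cokernel, so its kernel commutes with reduction modulo $\mathfrak m_A$. The generator of $\ko_{k_h}$ therefore lifts to a section annihilated by $f_{r,h}$. These sections define a morphism $\kg_r\ot A\to\ke$ on $U$, which is an isomorphism by (F).

{\bf 2.} Let $T$ be the $u$-power torsion subsheaf of $\ke_{|\kd_j}$. The quotient by $T$ is flat, so its special fibre has generalised rank $r_1+\cdots+r_j$, and it is the quotient of $E_{|C_j}$ by the subsheaf $T/uT$. But $E_{|C_j}$ is torsion free, of generalised rank $\sum_h\min(k_h,j)=r_1+\cdots+r_j$. Hence $T/uT=0$, so $T=0$, and {\bf 1} applies.
\end{proof}

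\section{Koda\"ira-Spencer elements and branches of the moduli space}

\subsection{Proof of theorem \ref{T1}}

\pt1 With the notation of \ref{KS}, formula \eqref{char} gives
\[\Pi_{r-r'}=\frac{\det(z-Z)}{\det(z-Z')}\equiv1-t^q\tr\big((z-Z_0)^{-1}W\big)\mod t^{q+1}.\]
The result follows from lemma \ref{delta}.

\pt2 By lemma \ref{crit}, {\bf 2}, the restrictions of $\ke,\ke'$ to $Y_{q+1}$ are regular of types $r,r'$. By \eqref{both} we have $q\leq p(r,r')$, and $\kg_r=\kg_{r'}$ on $Y_q$.

Fix a local decomposition of $E$. By lemma \ref{lift}, {\bf 1} we can choose locally an isomorphism $\ke\simeq\kg_r$ on $Y_{q+1}$ lifting this decomposition, and then an isomorphism $\ke'\simeq\kg_{r'}$ on $Y_{q+1}$ agreeing with the first one on $Y_q$. Thus $\phi(\omega)$ is locally the direct sum of the local Koda\"ira-Spencer elements of the pairs $\ko_{\kc_{r,h}},\ko_{\kc_{r',h}}$. By {\bf 1} these have traces $\delta_q(v_h)$. They are determined by their traces, by proposition \ref{rigid}, {\bf 3} if $k_h<n$, and trivially if $k_h=n$.

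\pt3 The injectivity of $\Tr$ is proposition \ref{rigid}, {\bf 3}. Part {\bf 1} of the same proposition, applied on all the infinitesimal neighbourhoods of $Y$, gives $\det(z-Z)=F^mf$, where $f$ is a monic divisor of $F$ of degree $k$. So $f=\prod_{i\in I}(z-a_i)$ with $|I|=k$. By \eqref{char}, $r_i=m+1$ for $i\in I$ and $r_i=m$ otherwise. Thus $r$ is adapted, and so is $r'$.

\pt4 Let $p=p(r,r')$. By lemma \ref{lift}, $E$ has a regular deformation of type $r$ on $Y_p$, and by \eqref{both} it is also of type $r'$. By lemma \ref{lift} again, it extends to all orders with type $r$, and also with type $r'$. Grothendieck's existence theorem gives two flat sheaves over $\C[[t]]$. By Artin's approximation theorem \cite{Ar}, they agree to any prescribed order with flat sheaves over an \'etale neighbourhood of $P$. There are finitely many possible rank vectors, and the polynomials \eqref{char} distinguish them modulo a large power of $t$. So the approximations can be chosen with rank vectors $r$ and $r'$.\qed

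\begin{remark}\label{sharp}
Let $n=2$, $\ke=\ko_{\kc_1}\oplus\ko_{\kc_2}$ and $\ke'=\ko_{\kc_2}\oplus\ko_{\kc_1}$, identified term by term on $Y_p$. Their common rank vector $(1,1)$ is not adapted to $E=2\ko_C$. We have $\phi(\omega)=\mathrm{diag}(\delta,-\delta)$ with $\delta=\delta_p(1,-1)\neq0$, whereas the pair $\ke,\ke$ gives $0$. So in general the rank vectors determine the trace of $\phi(\omega)$, but not $\phi(\omega)$ itself.
\end{remark}

\subsection{Proof of theorem \ref{T2}}

The ring $\widehat\ko_{\M,E}$ pro-represents the functor of flat deformations of $E$ on the curves $Y_A$, and a universal sheaf exists \'etale locally (cf. \cite[\S1]{Si}, \cite[ch. 4]{HL}). The assertions are local for the \'etale topology, so we can assume that there is a universal sheaf $\mathbb E$.

\pt1 Take the subschemes $\kd_j$ of lemma \ref{crit}. Let $\V$ be the scheme-theoretic intersection of the strata containing $E$ in the flattening stratifications of the sheaves $\mathbb E_{|\kd_j}$. After shrinking $\M$, it is closed. By lemma \ref{crit}, {\bf 1}, its Artinian points centred at $E$ are the regular deformations of type $r$. By lemma \ref{lift}, $\V$ is smooth over $S$ at $E$, and $T_E\V_P$ is the space $H^1(\EEnd(E))$ of locally trivial first order deformations.

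The Hilbert polynomials of the fibres of $\mathbb E_{|\kd_j}$ are constant on $\V$. So the sheaves of $\V\setminus\V_P$ have rank vector $r$, and by smoothness $\V\subset\U_r$ near $E$. For $E'\in\V_P$ near $E$, the sheaves $E'_{|C_j}$ are torsion free, since this is an open condition in flat families, and they have the same generalised ranks as the $E_{|C_j}$. Hence $E'$ is locally isomorphic to $E$.

Conversely, let $X\subset\M$ be the constructible set of sheaves $E'$ such that $R(E'_{|\kd_j})=r_1+\cdots+r_j$ for all $j$. It contains the sheaves of rank vector $r$ on the reduced fibres, and the sheaves on $Y$ locally isomorphic to $E$. If $E$ were in the closure of $X\setminus\V$, there would be a morphism $\Spec\C[[u]]\to\M$ centred at $E$, with generic point in $X\setminus\V$. This contradicts lemma \ref{crit}, {\bf 2}. So $X\subset\V$ near $E$. It follows that $\U_r=\V$ near $E$, with the stated fibre.

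\pt2 The description of the intersection is now \eqref{both}. Choose functions $x_1,\dots,x_e$ on $\M$ restricting to local coordinates at $E$ on the common special fibre. Both branches have the complete local ring $\ko=\C[[t,x_1,\dots,x_e]]$. That of their union is the fibre product $\ko\times_{\ko/(t^p)}\ko$. It is free over $\ko$ with basis $1$, $y=(t^p,0)$, and $y^2=t^py$.

\pt3 The special fibre of the union has the equation $y^2=0$. Its tangent space is spanned by $H^1(\EEnd(E))$ and $\partial/\partial y$. The formal sections $x_1=\cdots=x_e=0$ of the two branches agree modulo $t^p$, and their difference at order $p$ is $\partial/\partial y$. So $\partial/\partial y$ is the Koda\"ira-Spencer element of order $p$ of two regular deformations of types $r,r'$ on $Y_{p+1}$. Its image by $\phi$ was computed in the proof of theorem \ref{T1}, {\bf 2}.\qed

\begin{remark}
In \cite{DN} the branches are defined as closures of loci of \emph{linked} sheaves. This makes no difference near $E$. Indeed, for $n=2$ and $r_1>r_2$, the sheaf $\mathbb E_{|\kd_1}$ is flat on $\V$ and its fibre $E_{|C}$ is locally free. So the nearby sheaves of $\V$ have locally free restrictions to $\kc_{1,s}$, and such sheaves are linked.
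\end{remark}

\subsection{Proof of theorem \ref{T3}}

A closed subscheme of $Y$ with the Hilbert polynomial of $C_k$ agrees with $C_k$ generically. So it contains $C_k$, and then it is equal to $C_k$. Thus $H_k$ is indeed a one-point scheme.

\pt1 By proposition \ref{rigid}, $\ke\mapsto D$ is a formally smooth morphism from the deformation functor of $E$ to the local Hilbert functor of $C_k$. The kernel of its tangent map is $H^1(\EEnd(E))$. This gives the isomorphism. Restricting over $P$, we get $\widehat\ko_{\M_P,E}\simeq\ko(H_k)[[x_1,\dots,x_e]]$.

\pt2 Let $\mathcal R=\widehat\ko_{\Hilb(\kc/S),[C_k]}$. It is finite over $\C[[t]]$, because $\mathcal R/(t)=\ko(H_k)$. A point of $\Spec(\mathcal R)$ with values in a finite extension $\C[[u]]$ of $\C[[t]]$ is given in a chart by a monic factor of degree $k$ of $\prod(z-a_i)$. So it is one of the $\binom nk$ unions of $k$ components. If $D$ is a union of components of a reduced curve, then $\Hom(\ki_D,\ko_D)=0$. Hence the generic fibre of $\Spec(\mathcal R)$ consists of $\binom nk$ reduced rational points.

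Thus $\mathcal R$ is a $\C[[t]]$-module of rank $\binom nk$, minimally generated by $\mu_k(Y)$ elements. These two numbers are equal if and only if $\mathcal R$ has no torsion, and this holds if and only if $\mathcal R$ is reduced. By {\bf 1}, $\M$ has exactly $\binom nk$ formal branches at $E$, all of dimension $e+1$. They are the distinct branches given by theorem \ref{T2}.

\pt3 Let $\mathbb F$ be the scheme of monic divisors of degree $k$ of $z^n$. By the usual presentation of the cohomology of Grassmannians, $\ko(\mathbb F)=H^*(\Gr(k,n),\C)$. It has length $\binom nk$, and its tangent space has dimension $\kappa$. By \ref{local} there is a non-zero section $s$ of $N$. Choose a point $x$ of a chart with $s(x)\neq0$. Evaluation of the equation of a subcurve at $x$ defines a morphism $\mathrm{ev}:H_k\to\mathbb F$. By proposition \ref{rigid}, the tangent space of $H_k$ is $H^0(\kn)$.

Suppose that $h^0(N^\kappa)=1$. Then $H^0(N^i)=\C s^i$ for $1\leq i\leq\kappa$. The leading coefficient of a non-zero section of $\kn$ is a non-zero section of one of these $N^i$, so it does not vanish at $x$. Hence $\mathrm{ev}$ is injective on tangent spaces, and is a closed immersion. By {\bf 2} it is an isomorphism.

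Now suppose that $Y$ is trivial or that $h^1(N)=0$. In the second case $h^1(N^i)=0$ for all $i\geq1$. So in both cases $h^0(\kn)=\sum_{i=1}^\kappa h^0(N^i)$. It suffices to construct a section of $\mathrm{ev}$. For then the equality of lengths implies $H_k\simeq\mathbb F$, whence $h^0(\kn)=\kappa$ and $h^0(N^\kappa)=1$.

Let $T=\Spec\C[\epsilon]/(\epsilon^n)$. The first order deformation $s$ of $C$ extends to a subcurve $D\subset Y\times T$. If $Y$ is trivial, take the graph of $\epsilon s$. Otherwise, note that the condition $a^n=0$ on a local equation $z-a$ is automatic, so the successive obstructions lie in $H^1(N)=0$. Changing the parameter $\epsilon$, we can assume that $a(x)=\epsilon$ in the chosen chart.

For $f\in\mathbb F(A)$, let $T_f=\Spec A[\epsilon]/(f(\epsilon))$, which maps to $T$. Consider the Fitting ideal of the direct image of $\ko_{D\times_TT_f}$ on $Y\times\Spec(A)$. In a chart it is generated by the characteristic polynomial $\tilde f$ of $a$ acting on $B[\epsilon]/(f(\epsilon))$. This polynomial reduces to $z^k$, and it divides the characteristic polynomial $z^n$ of $a$ acting on $B[\epsilon]/(\epsilon^n)$. So the ideal defines a point of $H_k(A)$. The value of $\tilde f$ at $x$ is $f$, so this is the required section.\qed

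\section{Multiplicities}

In this section we prove theorem \ref{T4}. Taking the annihilator of the ideal of a subcurve replaces $f$ with $z^n/f$, and gives $H_k\simeq H_{n-k}$. So we only consider $H_1$. Put
\[b=d-2g+2,\qquad J=\lfloor(n-1)b/2\rfloor .\]
The hypothesis of the theorem gives $b\geq2g$, with strict inequality if $g=0$.

For $j\geq0$, let $\kf_j$ be the sheaf on the symmetric product $C^{(j)}$ formed by the symmetric sections of $N^{\boxtimes j}$ which vanish wherever $n$ coordinates are equal. Let $\Delta_{\alpha\beta}$ denote the pairwise diagonals in a power of $C$.

\subsection{Reduction to symmetric products}

\begin{prop}\label{reduction}
Suppose that $H^1(\kf_j)=0$ for $j\leq J$ and $H^0(\kf_j)=0$ for $j>J$. Then $\mu_1(Y)=\sum_{j=0}^Jh^0(\kf_j)$.
\end{prop}

\begin{proof}
For a chart $U$, let $\mathfrak h_U(A)$ be the set of flat deformations of $U$ inside $Y_{|U}\times\Spec(A)$. It is the set of $a\in\ko_C(U)\ot\mathfrak m_A$ such that $a^n=0$.

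Let $\Gamma_j(U)$ be the space of symmetric functions on $U^j$ vanishing wherever $n$ coordinates are equal. Separating the first $i$ variables from the others, for $0\leq i\leq j$, makes $\Gamma(U)=\bigoplus_j\Gamma_j(U)$ a connected graded cocommutative coalgebra. A morphism of coalgebras $A^*\to\Gamma(U)$ is determined by its component $a\in\ko_C(U)\ot\mathfrak m_A$ of degree $1$. Its component of degree $j$ is $a(x_1)\cdots a(x_j)$, and the only condition on $a$ is $a^n=0$. Hence
\[\mathfrak h_U(A)=\Hom_{\mathrm{coalg}}(A^*,\Gamma(U)).\]

The coalgebra $\Gamma(U)$ is the union of its finite-dimensional subcoalgebras, which are duals of local Artinian algebras. So it is determined, up to a unique isomorphism, by the functor $\mathfrak h_U$. It is therefore independent of the coordinates, and $\Gamma$ is a presheaf on the charts, with injective restriction maps.

The grading depends on the coordinates, but the filtration $\Gamma_{\leq j}$ does not, since $\Gamma_{\leq j}$ is the kernel of the iterated coproduct $\Gamma\to(\Gamma/\Gamma_0)^{\ot(j+1)}$. The quotient $\Gamma_{\leq1}/\Gamma_0$ is the tangent space $H^0(U,N)$ of $\mathfrak h_U$. The iterated coproduct embeds $\Gamma_{\leq j}/\Gamma_{\leq j-1}$ in $H^0(U,N)^{\ot j}$, and we obtain exact sequences, independent of the coordinates,
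\begin{equation}\label{gr}
0\longrightarrow\Gamma_{\leq j-1}(U)\longrightarrow\Gamma_{\leq j}(U)\longrightarrow H^0(U^{(j)},\kf_j)\longrightarrow0.
\end{equation}

Let $J'\geq\max(J,\mu_1(Y))$, and let $\mathfrak U$ be a cover of $C$ by $J'+1$ charts with pairwise disjoint complements. For $j\leq J'$ the affine sets $U^{(j)}$, $U\in\mathfrak U$, cover $C^{(j)}$. So the \v Cech complex of the last term of \eqref{gr} computes $H^*(\kf_j)$.

Let $U_0$ be the intersection of these charts. The intersection of the subcoalgebras $\Gamma(U)$ of $\Gamma(U_0)$ represents the functor of compatible local deformations, which is the functor of points of $H_1$. Hence $\ko(H_1)^*=\check H^0(\mathfrak U,\Gamma)$. This equals $\check H^0(\mathfrak U,\Gamma_{\leq J'})$, because the $J'$-th power of the maximal ideal of $\ko(H_1)$ is zero.

By \eqref{gr} and induction, $\check H^1(\mathfrak U,\Gamma_{\leq j})=0$ for $j\leq J$. So the dimension of $\check H^0(\mathfrak U,\Gamma_{\leq j})$ increases by $h^0(\kf_j)$ at each step $j\leq J$, and it is constant afterwards.
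\end{proof}

\subsection{A vanishing theorem}

The next lemma comes from the filtration of Feigin and Stoyanovsky \cite{FS}, whose construction we recall in the proof.

\begin{lemma}\label{FS}
\leavevmode
\pt1 A non-zero symmetric polynomial in $l$ variables which vanishes wherever $n$ of them are equal has degree at least $l^2/(n-1)-l$.
\pt2 For fixed $n$ and $j$, $\chi(\kf_j)$ is a polynomial function of $d$ and $g$.
\end{lemma}

\begin{proof}
For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_c)$ of the number of variables, let $f_\lambda(y_1,\dots,y_c)$ be the restriction of a symmetric function $f$ obtained by setting a group of $\lambda_\alpha$ variables equal to $y_\alpha$, for each $\alpha$. Order the partitions lexicographically, and let $\lambda'$ be the conjugate of $\lambda$.

Suppose that $f_\tau=0$ for all $\tau>\lambda$. We claim that $f_\lambda$ vanishes to order at least $2\lambda_\beta$ on $\Delta_{\alpha\beta}$, for $\alpha<\beta$. Keep the variables $u_1,\dots,u_{\lambda_\beta}$ of the group $\beta$ free, and specialise the groups other than $\alpha,\beta$. As a function of $u_i$ and of the variables of the group $\alpha$, $f$ is symmetric and vanishes on the diagonal. Its partial derivatives on this diagonal are equal and have sum zero, so they vanish. After specialising the group $\alpha$, the function therefore vanishes twice on each divisor $u_i=y_\alpha$. The claim follows.

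For {\bf 1}, take the largest $\lambda$ with $f_\lambda\neq0$. Then $\lambda_1\leq n-1$, and
\[\deg(f)\geq2\sum_{\alpha<\beta}\lambda_\beta=\sum_{i=1}^{n-1}\lambda'_i(\lambda'_i-1)\geq\frac{l^2}{n-1}-l.\]

For {\bf 2}, filter $\kf_j$ by the conditions ``$f_\tau=0$ for all $\tau>\lambda$''. By the claim, the quotient of index $\lambda$, where $\lambda_1<n$, embeds in the direct image of the line bundle
\[M_\lambda=(N^{\lambda_1}\boxtimes\cdots\boxtimes N^{\lambda_c})\Big(-2\sum_{\alpha<\beta}\lambda_\beta\Delta_{\alpha\beta}\Big)\]
on $C^c$. We show that its image is the whole sheaf of invariants of the group $\Sigma_\lambda$ which permutes equal parts.

Near a divisor in $C^{(j)}$, trivialise $N$ and choose a function on $C$ which is \'etale at the points of the divisor and separates them. Put the variables in the boxes of the diagram of $\lambda$. Let $V$ be the product of the Vandermonde determinants of the columns, formed with this function. Let $f$ be the symmetrisation of $\gamma V^2$, where $\gamma$ is symmetric in each column. A term survives in $f_\tau$ only if no column contains two variables of the same group. This is impossible for $\tau>\lambda$. For $\tau=\lambda$ it forces the $i$-th column to specialise to $y_1,\dots,y_{\lambda'_i}$. So $f_\lambda$ is a non-zero constant times the restriction of $\gamma V^2$, and the restriction of $V^2$ generates $M_\lambda$. The restrictions of the functions $\gamma$ form an algebra containing the sums $\sum_{\lambda_\alpha\geq i}\psi(y_\alpha)$, for all $i$ and all functions $\psi$ on the curve. These sums generate the $\Sigma_\lambda$-invariant functions, which proves the assertion.

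Thus $\chi(\kf_j)$ is the sum over $\lambda$ of the averages of the Lefschetz numbers of the elements $\sigma\in\Sigma_\lambda$ acting on $M_\lambda$. The fixed locus of $\sigma$ is a power of $C$. By the holomorphic Lefschetz formula, each Lefschetz number is the integral on this locus of a universal expression in the classes of points and diagonals, with coefficients polynomial in $d,g$. Such an integral is a polynomial in $d,g$.
\end{proof}

\begin{prop}\label{vanishing}
If $2j<nb-2g+2$, then $H^i(\kf_j)=0$ for all $i>0$.
\end{prop}

\begin{proof}
We can assume $j\geq1$. Let $\mathbf D=\sum_{\alpha<\beta}\Delta_{\alpha\beta}$ on $C^j$, and let $\kj$ be the multiplier ideal of $\frac2n\mathbf D$. We first show that the symmetric sections of $N^{\boxtimes j}\ot\kj$ are exactly those of $\kf_j$.

In local analytic coordinates $\mathbf D$ is a reduced hyperplane arrangement. By the theorem of Musta\c t\u a \cite{Mu}, a function belongs to $\kj$ if and only if, for every intersection $X$ of hyperplanes, its order along $X$ is greater than $\frac2ns(X)-\mathrm{codim}(X)$. Here $s(X)$ is the number of hyperplanes containing $X$. Such an $X$ is given by the equality of the coordinates within disjoint blocks of sizes $l_1,l_2,\ldots\geq2$, and the condition reads
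\[\ord_X(f)>\sum_i(l_i-1)\Big(\frac{l_i}n-1\Big).\]
For a single block of size $n$, it says that $f$ vanishes on $X$. This gives one inclusion.

Conversely, let $f$ be a section of $\kf_j$. At a general point of $X$, split its Taylor series into components which are homogeneous in each block. Lemma \ref{FS}, {\bf 1} applies to each block, and gives
\[\ord_X(f)\geq\sum_i\max\Big(0,\frac{l_i^2}{n-1}-l_i\Big).\]
Each term exceeds the corresponding term above. For $2\leq l<n$ the latter is negative, and for $l\geq n$ we have $\frac{l^2}{n-1}-l>l(\frac ln-1)\geq(l-1)(\frac ln-1)$.

Now let $\xi$ be the sum of the pull-backs of the class of a point by the $j$ projections; it is ample. The class $\theta=(j+g-1)\xi-\mathbf D$ is the pull-back of the theta divisor by $C^j\to\mathrm{Pic}^j(C)$, so it is nef. Numerically,
\[N^{\boxtimes j}-K_{C^j}-\tfrac2n\mathbf D\equiv\big(b-\tfrac2n(j+g-1)\big)\xi+\tfrac2n\theta,\]
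which is ample by hypothesis. Nadel's vanishing theorem \cite[9.4.8]{La} gives $H^i(N^{\boxtimes j}\ot\kj)=0$ for $i>0$. It remains to take the invariants of the symmetric group.
\end{proof}

\subsection{Proof of theorem \ref{T4}}

Put $\ell=2n+1$ and $Q(x)=1-x^\ell-\ell(1-x)x^n$. Define
\[G(x)=\frac{(1-x^n)^{nb-2g+1}\,Q(x)^g}{(1-x^{n+1})^{(n-1)b+1}(1-x)^{b+g-1}},\qquad
\rho(x)=\frac{(1-x^{n+1})^2}{x(1-x^n)^2},\]
and $c_j=\Res_{x=0}\big(G\rho^j\,dx/x\big)$. Direct computation gives
\begin{equation}\label{sym}
G(1/x)=-G(x),\qquad\rho(1/x)=\rho(x),\qquad\rho-1=\frac{(1-x)(1-x^\ell)}{x(1-x^n)^2}.
\end{equation}
With $\iota=2J+1-(n-1)b\in\{0,1\}$, we also have
\begin{equation}\label{top}
G\rho^{J+1}=x^{-J-1}(1-x^{n+1})^{\iota}(1-x^n)^{b-2g-\iota}(1-x)^{1-b-g}Q^g.
\end{equation}
This function vanishes at $x=1$, since $Q$ has a triple zero there.

\subsubsection{The formula of Thaddeus}
Suppose that $g\geq2$ and $b\geq2g$, and embed $C$ by $|N|$. For $j\geq n-1$, let $V_j$ be the space of forms of degree $j$ with multiplicity at least $j-n+1$ along $C$. It is the space $V_{n-1,j-n+1}$ of \cite{Th}, where our $b$ is called $d$. The main formula of \cite[\S7]{Th} states that
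\[\dim(V_j)=c_j\ \text{ if }\ 2j<nb-2g+2,\qquad V_j=0\ \text{ if }\ 2j>(n-1)b.\]
Polarisation identifies the forms of degree $j$ with the symmetric sections of $N^{\boxtimes j}$. Since $C$ spans the projective space, such a section vanishes wherever $n$ coordinates are equal if and only if the partial derivatives of order $j-n$ of the form vanish on $C$. Hence $V_j=H^0(\kf_j)$. For $j<n$ we have directly $h^0(\kf_j)=\binom{b+g-2+j}{j}=c_j$.

\subsubsection{Extension to all genera}
By proposition \ref{vanishing}, $\chi(\kf_j)=c_j$ for $g\geq2$ and $d$ large. Both sides are polynomials in $d,g$ (lemma \ref{FS}), so they are always equal. Under the hypothesis of the theorem, proposition \ref{vanishing} applies to all $j\leq J$. So $H^1(\kf_j)=0$ and $h^0(\kf_j)=c_j$ for $j\leq J$.

We also have $H^0(\kf_j)=0$ for $j>J$. By fixing the extra variables, it suffices to check this for $j=J+1$. There are three cases.
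\begin{itemize}
\item[--] If $g\geq2$, it is part of the theorem of Thaddeus.
\item[--] If $b>2g$, proposition \ref{vanishing} gives $h^0(\kf_{J+1})=c_{J+1}$. By \eqref{top} and \eqref{sym}, $G\rho^{J+1}$ is a Laurent polynomial which changes sign under $x\mapsto1/x$. So its constant term $c_{J+1}$ is zero.
\item[--] The remaining case is $g=1$, $d=2$, where $J+1=n$. A section of $\kf_n$ is then a binary form vanishing on the image of $C\to\mathbb P^1$, so it is zero.
\end{itemize}
Proposition \ref{reduction} now gives $\mu_1(Y)=c_0+\cdots+c_J$.

\subsubsection{The summation}
The function $G/(\rho-1)$ vanishes at $0$. Summing the geometric progression, we get
\[\mu_1(Y)=\Res_{x=0}\Omega,\qquad\Omega=\frac{G\rho^{J+1}}{\rho-1}\,\frac{dx}x.\]
By \eqref{sym}, $\Omega$ is invariant under $x\mapsto1/x$, so its residues at $0$ and $\infty$ are equal. By \eqref{sym}, \eqref{top} and the inequality $b\geq2g$, its only other poles are simple poles at the $\ell$-th roots of unity $\zeta\neq1$. The residue theorem gives
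\[\mu_1(Y)=-\frac12\sum_\zeta\frac{G(\zeta)}{\zeta\rho'(\zeta)}
=\frac12\sum_\zeta\frac{G(\zeta)\,\zeta\,(1-\zeta^n)^2}{\ell\,(1-\zeta)}.\]
Put $\eta=\zeta^{n+1}$, which also runs through the $\ell$-th roots of unity other than $1$. We have $\zeta=\eta^2$, $\zeta^n=\eta^{-1}$ and $Q(\zeta)=-\ell(1-\eta^2)/\eta$. The general term of the last sum becomes
\[\Big(\frac{\ell}{2-\eta-\eta^{-1}}\Big)^{g-1}\big((-\eta)^n(1+\eta)\big)^{-b}.\]
For $\eta=\exp(2\pi i\nu/\ell)$,
\[2-\eta-\eta^{-1}=4\sin^2\frac{\nu\pi}\ell,\qquad(-\eta)^n(1+\eta)=(-1)^{n+\nu}\,2\cos\frac{\nu\pi}\ell.\]
The indices $\nu$ and $\ell-\nu$ give the same term, and theorem \ref{T4} follows.\qed

\begin{remark}\label{last}
\leavevmode
\pt1 For the trivial ribbon with $g=d=1$, we have $H_1=\Spec\C[\epsilon]/(\epsilon^2)$, while the formula gives $1$. So theorem \ref{T4} can fail for $d=4g-3$.
\pt2 Let $k\leq n-k$. Multiplying by $\ki^{k-1}$ the ideal of a deformation of $C$ inside $C_{n-k+1}$ replaces its equation $z-a$ with $z^{k-1}(z-a)$, and gives a deformation of $C_k$ inside $Y$. This operation is injective on $A$-points, hence a closed immersion of one-point schemes. Therefore $\mu_k(Y)=\mu_{n-k}(Y)\geq\mu_1(C_{n-k+1})$. By theorem \ref{T4}, for fixed $n$ and $g$ all the multiplicities $\mu_k(Y)$ grow at least exponentially with $d$, whereas the number of branches remains $\binom nk$.
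\end{remark}

\end{document}
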